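\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\te}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
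\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Schur functors of stable bundles]{Hecke modifications and the cohomology of Schur functors of stable bundles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a general stable vector bundle on a smooth complex projective surface. We compute the cohomology of all twists of any given tensor construction on $E$, provided that $c_2(E)$ is sufficiently large. For every Schur functor $S^\lambda$ other than a power of the determinant, each twist of $S^\lambda E$ has at most one nonzero cohomology group. A similar statement holds for principal bundles and arbitrary irreducible representations.

These results follow from an extension of the asymptotic interpolation theorem of Alexander and Hirschowitz to vector-valued conditions. The main step is a criterion for a general Hecke modification of a bundle on $\P^1$ to be balanced.
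\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Brill--Noether theory for a moduli space of vector bundles begins with the cohomology of its general member. One needs this information to know which jumping loci are proper subvarieties, and in particular to construct theta divisors. Often it is needed for bundles obtained from the given bundle $E$ by multilinear algebra. For instance, quadric fibrations and Higgs fields are sections of twists of $\Sym^2E$ and $\End E$.

Let $X$ be a smooth connected complex projective surface with an ample line bundle $H$, and write $\cF(t)=\cF\te H^t$. We say $\cF$ has \emph{natural cohomology} if for every $t\in\Z$ at most one of the groups $H^i(\cF(t))$ is nonzero. Fix a rank $r\geq 2$ and a line bundle $I$. The moduli space $M(r,I,c_2)$ of $H$-slope stable bundles with determinant $I$ is irreducible for large $c_2$ \cite{GL,OG}, so we may speak of its general member $E$.

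The cohomology of $E$ itself has been studied extensively. G\"ottsche and Hirschowitz \cite{GH} showed that it is natural on $\P^2$. For other rational surfaces and K3 surfaces see \cite{CH,CNY}, and for a survey see \cite{CHN}. On any surface, the case of large $c_2$ can be handled by elementary modifications, each of which imposes one linear condition on sections. The work closest to ours is that of Coskun, Huizenga and Kopper \cite{CHK}. Under a divisibility hypothesis, they compute the cohomology of $E\te E'$ for general stable bundles on $\P^2$. There $E$ and $E'$ must vary independently, so $E\te E$ and $E\te E^\vee$ are not covered.

\subsection{Schur functors of a general bundle}
For integers $\lambda_1\geq\cdots\geq\lambda_r$, let $S^\lambda E$ be the bundle associated to the irreducible representation of $GL_r$ with highest weight $\lambda$. Every tensor construction on $E$ is a direct sum of such bundles. When $\lambda_1=\lambda_r$ we just get a power of $I$.

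\begin{question}\label{mainQ}
If $E$ is a general stable bundle and $\lambda_1\neq\lambda_r$, does $S^\lambda E$ have natural cohomology?
\end{question}

We know of no earlier general answer, even for $\Sym^2E$ on $\P^2$. Some hypothesis is necessary.

\begin{example}\label{smallEx}
A stable bundle on $\P^2$ with $r=2$, $c_1=0$ and $c_2=5$ has $\chi(E(1))=1$, so $E(1)$ has a nonzero section. Its square is a section of $(\Sym^2E)(2)$, although this bundle has Euler characteristic $-2$.
\end{example}

Our main result says that such behavior disappears for large $c_2$, on every surface and for every $\lambda$.

\begin{theorem}\label{mainThm}
Fix $X,H,r,I$, a line bundle $L$, and a weight $\lambda$ with $\lambda_1\neq\lambda_r$. If $c_2$ is sufficiently large and $E\in M(r,I,c_2)$ is general, then $S^\lambda E\te L$ has natural cohomology.
\end{theorem}

No divisibility is required of $c_2$. The dimension of the surviving group is given by Riemann--Roch. Put $v=\dim S^\lambda\C^r$, $|\lambda|=\sum\lambda_i$, and $D=\frac{|\lambda|}{r}c_1(E)+c_1(L(t))$. Then
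$$\chi(S^\lambda E\te L(t))=v\left(\chi(\OO_X)+\frac{D\cdot(D-K_X)}2\right)-\ell\left(c_2-\frac{r-1}{2r}c_1^2\right),$$
where $\ell$ is the Dynkin index of $S^\lambda\C^r$, recalled below. Whenever this number is zero, the theorem shows that the associated theta function on $M(r,I,c_2)$ does not vanish identically.

\subsection{Principal bundles}
Throughout the paper, $G$ is a connected reductive group whose derived group $G'$ has simple Lie algebra $\fg'$, and $V$ is an irreducible representation of $G$ of dimension $v\geq2$. For a $G$-bundle $P$ and a representation $W$, we write $P(W)$ for the associated vector bundle. Let $\theta:SL_2\to G$ correspond to a long root. If $W$ restricts to $\bigoplus_i\Sym^{k_i}\C^2$, its \emph{Dynkin index} is $\ell_W=\sum_i\binom{k_i+2}{3}$.

\begin{theorem}\label{principalThm}
Fix $V$ and $L$, and let $P_0$ be a $G$-bundle on $X$ with $H^2(P_0(\fg'))=0$. For every sufficiently large $n$ there is a $G$-bundle $P$ such that
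\begin{enumerate}
\item $P/G'\cong P_0/G'$,
\item $c_2(P(W))=c_2(P_0(W))+n\ell_W$ for every representation $W$, and
\item $P(V)\te L$ has natural cohomology.
\end{enumerate}
\end{theorem}

\subsection{Interpolation for filtered points}
We obtain $P$ by smoothing an object with $n$ singular points. Each singularity imposes $\ell_V$ conditions on sections of $P_0(V)$, and the difficulty is that these conditions cannot be chosen one at a time. They have the following form.

Fix a filtration $F_0\subset F_1\subset\cdots$ of $V$ by linear subspaces, with $F_i=V$ for large $i$ and with some $F_i$ different from both $0$ and $V$. If $p$ is a point of a smooth surface, put
$$M_p=\sum_i F_i\te\fm_p^i\subset V\te\OO_p.$$
We denote the colength of this submodule by $\ell$.

\begin{definition}
Let $\cF=P(V)\te L$. A \emph{filtered point} of $\cF$ at $p$ is a submodule of $\cF_p$ that corresponds to $M_p$ under some local holomorphic trivializations of $P$ and $L$. A \emph{configuration} $\Gamma$ is a finite set of filtered points with distinct supports. It defines a subsheaf $\cF_\Gamma\subset\cF$ of finite colength.
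\end{definition}

A filtered point depends only on a finite jet of a section of $P$. Configurations of $n$ filtered points are therefore parameterized by an irreducible variety.

\begin{theorem}\label{interpThm}
Let $P$ be any $G$-bundle on $X$, and let $\cF=P(V)\te L$. There is a $t_0$ such that for all $t\geq t_0$ and all $n$, the map
$$H^0(\cF(t))\to H^0((\cF/\cF_\Gamma)(t))$$
has maximal rank for a general configuration $\Gamma$ of $n$ filtered points.
\end{theorem}

We do not assume that $\cF$ is semistable. For fat points and line bundles the corresponding statement is due to Alexander and Hirschowitz \cite{AH}, and we use their theorem in the proof. Unlike theirs, the vector-valued statement is false on curves.

\begin{example}\label{curveEx}
Modify $\OO_{\P^1}^2$ by imposing one linear condition at each of $n$ points, and take the symmetric square. This imposes $n$ filtered points on $\Sym^2\C^2\te\OO_{\P^1}$. If $n$ is odd, then the result has two summands whose degrees differ by at least $2$. Maximal rank thus fails in some twist, however large $n$ is.
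\end{example}

\subsection{Balanced bundles on $\P^1$}
We nevertheless reduce Theorem \ref{interpThm} to a problem on $\P^1$. Polynomials in $x,y$ with values in $V$ and degree less than $h$ in $y$ can be regarded as polynomials in $x$ with values in $U=V\te\C^h$. A filtered point then becomes a Hecke modification, described by an operator on $U$. In Example \ref{curveEx} the operators generate a proper Lie subalgebra of $\fgl(V)$. For large $h$ we will see that they generate all of $\fgl(U)$, and that this forces the general modification to be balanced.

Huizenga \cite{Hui} used balanced splitting on rational curves to prove interpolation for Steiner bundles. He obtained the splitting from a strict slope inequality for the span of the entries of a hypothetical section. We use both techniques. In our case the section is a covector annihilating a Kodaira--Spencer map, and the inequality is applied to its Wronskian.

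\subsection{Structure of the paper}
Section \ref{heckeSec} contains the criterion for balancedness, and involves only bundles on $\P^1$. In Sections \ref{stripSec} and \ref{collisionSec} we apply it to polynomials supported on strips and triangles, and deduce how filtered points can collide. Theorem \ref{interpThm} is proved in Section \ref{surfaceSec}, and Theorems \ref{mainThm} and \ref{principalThm} in Section \ref{smoothSec}. Section \ref{questionSec} describes what remains of Question \ref{mainQ}.

\section{Hecke modifications on $\P^1$}\label{heckeSec}

Let $U$ be a Hermitian vector space of dimension $u$, and let $\xi_1,\ldots,\xi_q$ be Hermitian operators on $U$ with nonnegative integer eigenvalues. We assume that
\begin{enumerate}
\item[(a)] no $\xi_j$ is a scalar,
\item[(b)] the $\xi_j$ generate the complex Lie algebra $\fgl(U)$, and
\item[(c)] $\sum\pi_j\xi_j$ is a scalar, for some real numbers $\pi_j>0$ with $\sum\pi_j=1$.
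\end{enumerate}
For each $n$, choose integers $n_j\geq0$ with $\sum n_j=n$ and $|n_j-\pi_jn|\leq1$.

Fix a vector bundle $\cW_0$ on $\P^1$, identified with $U\te\OO$ over $\A^1$. Let $f=(f_1,\ldots,f_q)$ be pairwise coprime monic polynomials with $\deg f_j=n_j$. Define $\cW_f\subset\cW_0$ to be the sheaf of sections whose component in the $i$-eigenspace of $\xi_j$ is divisible by $f_j^i$, for all $i$ and $j$. It has colength $\sum n_j\tr\xi_j$, and it agrees with $\cW_0$ near $\infty$.

\begin{theorem}\label{heckeThm}
If $n$ is sufficiently large and $f$ is general, then
$$\cW_f\cong\OO(a)^{u-\varepsilon}\oplus\OO(a-1)^{\varepsilon}$$
for some $a$ and some $0\leq\varepsilon<u$. The fiber of the subbundle $\OO(a)^{u-\varepsilon}$ at $\infty$ is a general point of $\Gr(u-\varepsilon,\cW_0|_\infty)$.
\end{theorem}

\begin{proof}
Consider bundles of the rank and degree of $\cW_f$, together with an identification of the fiber at $\infty$ with $\cW_0|_\infty$. They form a smooth irreducible stack, whose general member has the stated properties. It is enough to show that the map from the space of tuples $f$ to this stack is smooth at one point.

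Fix distinct $a_1,\ldots,a_q\in\A^1$, take $f_j=(x-a_j)^{n_j}$, and put $\cW=\cW_f$. We must show that the Kodaira--Spencer map to $H^1((\End\cW)(-\infty))$ is surjective. The bundles near $\cW$ in our family are obtained by gluing trivial bundles on discs about the $a_j$ to $\cW_0$, with transition matrices $f_j^{\xi_j}$. A tangent vector $(\dot f_j)$, where $\deg\dot f_j<n_j$, therefore maps to the cocycle $(\xi_j\dot f_j/f_j)$.

If the map is not surjective, Serre duality gives a nonzero section $\Psi(x)\,dx$ of $\End\cW\te K_{\P^1}(\infty)$ such that
$$\operatorname{Res}_{a_j}\frac{\tr(\xi_j\Psi)\,\dot f_j\,dx}{(x-a_j)^{n_j}}=0$$
for all $j$ and all $\dot f_j$. Here $\Psi$ is a rational function with values in $\End U$. It has the following properties.
\begin{enumerate}
\item It is regular on $\A^1\setminus\{a_1,\ldots,a_q\}$, and is $O(|x|^c)$ at $\infty$ for a constant $c\geq0$ depending only on $\cW_0$.
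\item Its component in the $\mu$-eigenspace of $\ad\xi_j$ has order at least $n_j\mu$ at $a_j$.
\item The function $\tr(\xi_j\Psi)$ has order at least $n_j$ at $a_j$.
\end{enumerate}
Indeed, (2) says that $\Psi$ preserves $\cW$ near $a_j$. It implies that $\tr(\xi_j\Psi)$ is regular at $a_j$, and then the vanishing of the residues gives (3). The next lemma shows that no such $\Psi$ exists.
\end{proof}

\begin{lemma}
If $n$ is sufficiently large, a rational function $\Psi$ satisfying \textup{(1)--(3)} is zero.
\end{lemma}

\begin{proof}
Let $\fa\subset\End U$ be the span of the values of $\Psi$, and suppose $\delta=\dim\fa>0$. The coordinates of $\Psi$ in a basis of $\fa$ are linearly independent functions, so their Wronskian is nonzero. Thus
$$\Psi\wedge\Psi'\wedge\cdots\wedge\Psi^{(\delta-1)}=\rho(x)\,\omega,$$
where $\omega$ is a unit vector in $\bigwedge^\delta\fa$ and $\rho$ is a nonzero rational function. By (1),
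\begin{equation}\label{upper}
\sum_j\ord_{a_j}\rho\leq c\delta\leq cu^2.
\end{equation}

Each $\xi_j$ acts on $\bigwedge^\delta\End U$ as a Hermitian operator, through the adjoint action. Let $\mu_j$ be the largest eigenvalue for which $\omega$ has a nonzero component. Taking that component in the definition of $\rho$ and using (2), we get
\begin{equation}\label{lower}
\ord_{a_j}\rho\geq n_j\mu_j-\binom\delta2.
\end{equation}
Scalars act as zero on $\bigwedge^\delta\End U$. As in the Kempf--Ness criterion \cite{KN}, assumption (c) gives
$$\sum_j\pi_j\mu_j\geq\sum_j\pi_j\langle\xi_j\omega,\omega\rangle=0,$$
with equality only if $\omega$ is an eigenvector of every $\xi_j$.

The tuple $(\mu_j)$ lies in a finite set independent of $n$ and $\Psi$. If $\sum\pi_j\mu_j>0$, this sum is therefore at least a fixed positive constant. Since $\sum n_j\mu_j=n\sum\pi_j\mu_j+O(1)$, inequalities (\ref{upper}) and (\ref{lower}) are incompatible for large $n$.

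Otherwise $\fa$ is preserved by every $\ad\xi_j$, and so is an ideal of $\fgl(U)$ by (b). Hence $\fa$ is $\C$, $\fsl(U)$ or $\fgl(U)$. In each case the eigenvalues of $\ad\xi_j$ on $\fa$ sum to zero. The functional $\tr(\xi_j\,\cdot\,)$ is nonzero on $\fa$, because $\xi_j$ is not a scalar and has positive trace. It has weight zero, so it can be completed to a basis of $\fa^*$ consisting of eigenvectors of $\xi_j$. By (2) and (3), the orders at $a_j$ of the corresponding coordinates of $\Psi$ sum to at least $n_j$. Then $\ord_{a_j}\rho\geq n_j-\binom\delta2$ for every $j$, which again contradicts (\ref{upper}).
\end{proof}

\section{Interpolation on a strip}\label{stripSec}

In this section and the next we work on $\C^2$ with coordinates $x,y$, and use only the filtered points $gM_p\subset V\te\OO_p$ with $g\in G$. We fix
$$h=6\ell^2.$$

Let $\Gamma$ be a configuration of $n$ filtered points in $(\C^*)^2$. Evaluation gives a map from $V\te\C[x^{\pm1},y^{\pm1}]$ to a vector space $Q_\Gamma$ of dimension $n\ell$, the sum of the $n$ local quotients. We call an element of $\bigwedge^{n\ell}(V\te\C[x^{\pm1},y^{\pm1}])$ \emph{nondegenerate} if its image in $\bigwedge^{n\ell}Q_\Gamma$ is nonzero for some $\Gamma$.

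For a finite set $\Sigma\subset\Z^2$, let $V[\Sigma]$ be the sum of the spaces $V\te x^ay^b$ with $(a,b)\in\Sigma$. Let $\omega_\Sigma$ generate its top exterior power. Then $\omega_\Sigma$ is nondegenerate exactly when some map $V[\Sigma]\to Q_\Gamma$ is an isomorphism. We first consider
$$\Sigma_w=\{(a,b):0\leq b<h,\ 0\leq a<w-b\},\qquad N_w=\bigoplus_{b=0}^{h-1}V\te x^{w-b}y^b,$$
for $w\geq h$. The number $|\Sigma_w|=hw-\binom h2$ is divisible by $\ell$.

\begin{proposition}\label{stripProp}
If $w$ is sufficiently large, then $\omega_{\Sigma_w}$ is nondegenerate, and so is $\omega_{\Sigma_w}\wedge\nu$ for every nonzero $\nu\in\bigwedge^\ell N_w$.
\end{proposition}

To apply Theorem \ref{heckeThm}, let $S\cong\Sym^{h-1}\C^2$ be the space of polynomials in $y$ of degree less than $h$. Then $U=V\te S$ is an irreducible representation of $G\times SL_2$. Choose a maximal compact subgroup $G_c\subset G$, and give $V$ and $S$ Hermitian metrics invariant under $G_c$ and $SU(2)$. The monomials $y^b$ are orthogonal. Split the filtration of $V$ orthogonally, so that $F_i=V_0\oplus\cdots\oplus V_i$. Then $\ell=\sum\binom{i+1}2\dim V_i$, and in particular $V_i=0$ for $i>\ell$.

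Let $\xi$ be the Hermitian operator which acts on $V_i\te y^b$ by $\max(i-b,0)$. It has trace $\ell$. In terms of the matrix units $E_{bb'}$ of $\End S$, we have
$$\xi=\sum_b\xi^{(b)}\te E_{bb},$$
where $\xi^{(0)}$ is not a scalar and $\xi^{(b)}=0$ for $b\geq\ell$.

\begin{lemma}\label{generateLemma}
The conjugates of $\xi$ under $G_c\times SU(2)$ generate $\fgl(U)$.
\end{lemma}

\begin{proof}
The Lie algebra $\fh$ they generate is stable under $G\times SL_2$. We first show that it contains $1\te\fgl(S)$. Averaging $\xi$ over $G_c$ gives an element $1\te D\in\fh$. Here $D$ is a nonzero diagonal matrix with nonnegative entries, supported in the positions $b<\ell$.

As a representation of $SL_2$, the space $\End S$ is a sum of irreducibles of dimensions $1,3,5,\ldots$, which are orthogonal for the trace form. The diagonal matrices in the first three summands are spanned by those with entries
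$$1,\qquad h-1-2b,\qquad 3(h-1-2b)^2-(h^2-1).$$
These entries are positive for $b<\ell$, since $h\geq6\ell$. Thus $D$ has a nonzero component in each of the three summands, and $\fh$ contains all three. In particular it contains the identity, $1\te\diag(b^2)$, and the raising and lowering operators of $\fsl_2$. The eigenvalues $2b+1$ of $\ad\diag(b^2)$ on the $E_{b+1,b}$ are distinct. Hence $\fh$ contains each $1\te E_{b+1,b}$, and likewise each $1\te E_{b,b+1}$. This gives $1\te\fgl(S)\subset\fh$.

Now put $\mathcal A=\{A\in\End V:A\te\fsl(S)\subset\fh\}$. Since $\fsl(S)$ is simple, $A$ lies in $\mathcal A$ as soon as $A\te E_{bb'}\in\fh$ for one pair $b\neq b'$. The identities
$$[A\te E_{01},A'\te E_{12}]=AA'\te E_{02},\qquad[\xi,1\te E_{0,h-1}]=\xi^{(0)}\te E_{0,h-1}$$
show that $\mathcal A$ is a unital associative algebra containing a nonscalar operator. It is stable under $G$.

We claim that $\mathcal A=\End V$. If $J$ is its radical, then $JV$ is a proper subrepresentation of $V$, so $J=0$. The connected group $G$ fixes the central idempotents of $\mathcal A$, so $\mathcal A$ is a matrix algebra by Schur's lemma. Therefore $\End V=\mathcal A\te\mathcal A'$, where $\mathcal A'$ is the commutant. Suppose $\mathcal A'\neq\C$. By Schur's lemma, $\fg'$ acts nontrivially on both factors. It acts by inner derivations, so each factor contains a copy of the adjoint representation. The Killing form then gives a nonscalar $G$-invariant in $\End V$, which is impossible.

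Thus $\fh$ contains $\End V\te\fsl(S)$, which generates $\fsl(U)$. It also contains the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stripProp}]
The average of the orbit of $\xi$ under $G_c\times SU(2)$ is a scalar, and lies in the relative interior of the convex hull of the orbit. We can therefore write it as a convex combination, with positive coefficients, of conjugates $\xi_1,\ldots,\xi_q$ which have the same linear span as the orbit. By Lemma \ref{generateLemma} they satisfy (a)--(c).

Say $\xi_j$ is the conjugate of $\xi$ by $(g_j,\gamma_j)$. The element $\gamma_j$ carries the flag of $S$ given by order of vanishing at $0$ to the corresponding flag at some $\eta_j\in\P^1$. After conjugating all the $\xi_j$ by a general element of $SU(2)$, every $\eta_j$ is finite. The sum of the eigenspaces of $\xi_j$ with eigenvalue at most $a$ is then
$$\bigoplus_b g_jF_{a+b}\te(y-\eta_j)^b.$$
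Consequently, at a simple root $x_0$ of $f_j$, the condition defining $\cW_f$ is membership in $g_jM_{(x_0,\eta_j)}$. A general $f$ thus gives a configuration $\Gamma$ of $n$ filtered points.

Take $\cW_0=\bigoplus_b(V\te y^b)\te\OO(-b\cdot\infty)$. Then
$$H^0(\cW_0((w-1)\infty))=V[\Sigma_w],\qquad H^0(\cW_0(w\infty))=V[\Sigma_w]\oplus N_w,$$
and projection to $N_w$ is evaluation at $\infty$. Let $\varepsilon\in\{0,\ell\}$, and define $n$ by $n\ell=v|\Sigma_w|+\varepsilon$. We have $\chi(\cW_f(w\infty))=u-\varepsilon$, so for large $w$ Theorem \ref{heckeThm} gives
$$\cW_f(w\infty)\cong\OO^{u-\varepsilon}\oplus\OO(-1)^\varepsilon.$$
It follows that $V[\Sigma_w]\to Q_\Gamma$ is injective, and that the kernel $K$ of $N_w\to Q_\Gamma/V[\Sigma_w]$ is a general subspace of codimension $\varepsilon$.

The case $\varepsilon=0$ proves the first assertion. When $\varepsilon=\ell$, a given nonzero $\nu$ has nonzero image in $\bigwedge^\ell(N_w/K)$ for general $K$, which proves the second. Both conclusions are open conditions on $\Gamma$, so we may move $\Gamma$ into $(\C^*)^2$.
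\end{proof}

\section{Collisions of filtered points}\label{collisionSec}

Choose a multiple $k$ of $h$ such that Proposition \ref{stripProp} holds for all $w\geq k$, and put
$$d=3k\geq18\ell^2,\qquad\tau=\binom{d+1}2.$$
Then $\ell$ divides $\tau$. Let $R_d$ be the space of forms of degree $d$ in $x,y$, and let $B=V\te R_d$. We call a subspace $K\subset B$ a \emph{collision} if the submodule $K+V\te\fm_0^{d+1}$ is a flat limit of configurations whose points tend to the origin.

\begin{proposition}\label{collisionProp}
The space $B$ is a collision. Furthermore, let $e_1,\ldots,e_v$ be any basis of $V$, and let $\varepsilon_1,\ldots,\varepsilon_v$ be nonnegative integers with sum $\ell$. Then the Pl\"ucker vector of
$$\bigoplus_\alpha e_\alpha\te y^{\varepsilon_\alpha}R_{d-\varepsilon_\alpha}\subset B$$
is a linear combination of Pl\"ucker vectors of collisions of codimension $\ell$.
\end{proposition}

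We will cut a triangle into strips. The tool for reassembling the pieces is a version of the methods of Dumnicki \cite{Dum} and Draisma \cite{Dra}.

\begin{lemma}\label{cutLemma}
Let $\Sigma^1,\ldots,\Sigma^m\subset\Z^2$ be nonempty finite sets. Suppose there are real affine functions $\phi_i$ such that $\phi_i<\phi_j$ on $\Sigma^i$ for all $j\neq i$. If $\omega_i\in\bigwedge^{n_i\ell}V[\Sigma^i]$ are nondegenerate weight vectors for $(\C^*)^2$, then $\omega_1\wedge\cdots\wedge\omega_m$ is nondegenerate.
\end{lemma}

\begin{proof}
Choose configurations $\Gamma_i$ on which the $\omega_i$ are nonzero. Write $\phi_i(a,b)=\alpha_ia+\beta_ib+\gamma_i$, and translate $\Gamma_i$ by the element $(z^{\alpha_i},z^{\beta_i})$ of the torus, for small $z>0$. The linear parts of the $\phi_i$ are distinct, so the translates have disjoint supports.

Identify the quotient for the $i$th translate with $Q_{\Gamma_i}$, and rescale it by $z^{\gamma_i}$. The evaluation of $V\te x^ay^b$ there is $z^{\phi_i(a,b)}$ times its evaluation on $\Gamma_i$. Next rescale $V\te x^ay^b$ by $z^{-\phi_j(a,b)}$ for $(a,b)\in\Sigma^j$. This multiplies each weight vector $\omega_j$ by a nonzero scalar. As $z\to0$, the rescaled evaluation map tends to the direct sum of the maps $V[\Sigma^i]\to Q_{\Gamma_i}$. The limit is nonzero on $\omega_1\wedge\cdots\wedge\omega_m$, so the same holds for small $z$.
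\end{proof}

Let $T=\{(a,b)\in\Z_{\geq0}^2:a+b<d\}$. Recall that $N_d\subset B$ is the subspace of forms of degree less than $h$ in $y$.

\begin{lemma}\label{triangleLemma}
The element $\omega_T$ is nondegenerate, and so is $\omega_T\wedge\nu$ for every nonzero weight vector $\nu\in\bigwedge^\ell N_d$.
\end{lemma}

\begin{proof}
Put $c=d-1-a-b$. Since $a+b+c=3k-1$, at least one of $a,b,c$ is less than $k$ and at least one is not. Thus $T$ is the disjoint union of its three subsets
$$T_1=\{a\geq k>b\},\qquad T_2=\{b\geq k>c\},\qquad T_3=\{c\geq k>a\}.$$

The trapezoid $T_1$ is the disjoint union of the strips
$$(k,ih)+\Sigma_{2k-ih}\qquad(0\leq i<k/h).$$
For $i=0$ the translation carries $N_{2k}$ to $N_d$. The functions $\beta_i^2-2\beta_ib$, where $\beta_i=ih+(h-1)/2$, separate these strips as in Lemma \ref{cutLemma}. They still do so if we add the exponents of $N_d$ to the bottom strip. Multiplication by a monomial preserves nondegeneracy. Proposition \ref{stripProp} therefore shows that $\omega_{T_1}$ and $\omega_{T_1}\wedge\nu$ are nondegenerate.

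Cyclic permutation of $a,b,c$ is an affine automorphism of $\Z^2$ which permutes the $T_i$. It is induced by an automorphism of the torus followed by multiplication by a monomial. The definition of $M_p$ does not involve coordinates, so $\omega_{T_2}$ and $\omega_{T_3}$ are nondegenerate as well.

Finally, put $\kappa=k-\frac13$ and
$$\phi_1=0,\qquad\phi_2=\kappa-b,\qquad\phi_3=a-\kappa.$$
Since $\phi_3-\phi_2=\kappa-c$, the function $\phi_i$ is strictly smallest on $T_i$. Also $\phi_1$ is strictly smallest on the exponents of $N_d$. We conclude by applying Lemma \ref{cutLemma} once more.
\end{proof}

\begin{proof}[Proof of Proposition \ref{collisionProp}]
Suppose $\Gamma$ is a configuration such that $V[T]\to Q_\Gamma$ is injective and $V[T]\oplus B\to Q_\Gamma$ is surjective. Contract $\Gamma$ to the origin by homotheties. The flat limit is the module spanned by the top-degree forms of the polynomials satisfying the conditions of $\Gamma$. This module is zero in degrees less than $d$, and contains all forms of degree greater than $d$. In degree $d$ it is
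$$K_\Gamma=\ker(B\to Q_\Gamma/V[T]).$$
So $K_\Gamma$ is a collision. Since $\omega_T$ is nondegenerate, $B$ arises in this way.

We regard Pl\"ucker vectors of codimension $\ell$ subspaces as linear forms on $\bigwedge^\ell B$. Let $Z\subset\bigwedge^\ell B$ be the common kernel of those coming from collisions. Rescaling $y$ preserves the set of collisions, so $Z$ is graded by total degree in $y$.

Suppose $\nu\in Z$ is nonzero and homogeneous of degree less than $h$ in $y$. Then $\nu$ is a weight vector in $\bigwedge^\ell N_d$. By Lemma \ref{triangleLemma}, some $\Gamma$ is nonzero on $\omega_T\wedge\nu$. This $\Gamma$ is as in the first paragraph, and $\nu$ has nonzero image in $\bigwedge^\ell(B/K_\Gamma)$. This contradicts $\nu\in Z$.

Hence $Z$ is concentrated in degrees at least $h$. The Pl\"ucker vector in the statement is homogeneous of degree $\sum\binom{\varepsilon_\alpha}2\leq\binom\ell2<h$. It therefore vanishes on $Z$, as required.
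\end{proof}

\section{Interpolation on a surface}\label{surfaceSec}

We now prove Theorem \ref{interpThm} by filtering $\cF$ with rank one quotients. These quotients have different numbers of sections, and Proposition \ref{collisionProp} lets us assign the correct number of conditions to each. We need the following result for line bundles.

\begin{theorem}[{Alexander--Hirschowitz \cite[Theorem 1.1]{AH}}]\label{AHThm}
Fix a line bundle $L$ on $X$ and an integer $m$. For all sufficiently large $t$, and every general union $Y$ of fat points of multiplicities at most $m$, the map $H^0(L(t))\to H^0(L(t)|_Y)$ has maximal rank.
\end{theorem}

Given a point $q\in X$ and a local coordinate $y$ at $q$, we say that the scheme with ideal $y^\varepsilon\fm_q^{d-\varepsilon}+\fm_q^{d+1}$ has \emph{type $\varepsilon$}. It has length $\tau+\varepsilon$, and depends only on $q$ and the direction of $dy$.

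\begin{lemma}\label{scalarLemma}
Fix a line bundle $L$ and a finite subscheme $Z\subset X$. Let $C$ be a sufficiently large integer, and let $t$ be sufficiently large in terms of $C$. Suppose $\varepsilon_1,\ldots,\varepsilon_s\in\{0,\ldots,\ell\}$ have sum $R$, at least $Ct$ of them are equal to $1$, and
$$R\leq2C\ell t,\qquad|s\tau+R-h^0(L(t)\te\cI_Z)|\leq\ell.$$
If $Y$ is a general union of schemes of types $\varepsilon_1,\ldots,\varepsilon_s$, then $H^0(L(t)\te\cI_Z)\to H^0(L(t)|_Y)$ has maximal rank.
\end{lemma}

\begin{proof}
Let $Y_0$ be a union of $s$ general points of multiplicity $d$. Put
$$W=H^0(L(t)\te\cI_{Z\cup Y_0}),\qquad N=h^0(L(t)\te\cI_Z)-s\tau.$$
Then $|N-R|\leq\ell$, so $N\geq Ct-\ell$. Fix a nonzero section of some $\cI_Z(t_1)$. For large $C$ we have $s\tau\leq h^0(L(t-t_1))$, so $Y_0$ imposes independent conditions on $L(t-t_1)$ by Theorem \ref{AHThm}. Multiplying by the fixed section, we see that $Y_0$ imposes independent conditions on $L(t)\te\cI_Z$. Thus $\dim W=N$.

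At each point of $Y_0$, the degree $d$ term of the Taylor expansion gives a map $W\to R_d$. Put
$$p=\left\lceil\frac{h^0(L(t))-s\tau}{d+1}\right\rceil\leq\frac{Ct}{9\ell}+O(1).$$
By Theorem \ref{AHThm} with multiplicities $d$ and $d+1$, any $p$ of these maps are jointly injective on $W$. So if $W'\subset W$ has dimension greater than $(\varepsilon-1)p$, then among any $p$ of the points there is one where $W'\to R_d$ has rank at least $\varepsilon$. A space of binary forms of dimension at least $\varepsilon$ separates jets of order $\varepsilon-1$ at a general point of $\P^1$. Enlarging the chosen point to a scheme of type $\varepsilon$, in a general direction, therefore imposes $\varepsilon$ independent conditions on $W'$.

We perform the required enlargements one at a time, leaving those of type $1$ until last. There are always $p$ unused points, since $s$ grows quadratically in $t$. Before each enlargement of type at least $2$, the remaining space has dimension at least $N-R+Ct\geq Ct-\ell>\ell p$. Each enlargement of type $1$ imposes a condition unless the remaining space is already zero. The final dimension is thus $\max(N-R,0)$. Relabeling the points gives one $Y$ of the required types with maximal rank, and semicontinuity finishes the proof.
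\end{proof}

\begin{proof}[Proof of Theorem \ref{interpThm}]
Choose a filtration of $\cF$ by saturated subsheaves with rank one quotients $L_\alpha\te\cI_{Z_\alpha}$, for $1\leq\alpha\leq v$. Take $t$ large enough that their twists have no higher cohomology, and put $m_\alpha=h^0(L_\alpha(t)\te\cI_{Z_\alpha})$. Then $\sum m_\alpha=h^0(\cF(t))$ and $m_\alpha-m_\beta=O(t)$.

Surjectivity persists when filtered points are removed, and injectivity persists when they are added. So we may assume $|n\ell-\sum m_\alpha|<\ell$. Put $m_\alpha'=m_\alpha$ for $\alpha\geq2$, and define $m_1'$ by $\sum m'_\alpha=n\ell$.

Fix a large integer $C$. Let $s$ be the largest integer such that all the numbers $m_\alpha'-s\tau$ are at least $C\ell t$. These numbers are then at most $2C\ell t$, and their sum is divisible by $\ell$. We construct a matrix $(\varepsilon_{i\alpha})$ of nonnegative integers with $s$ rows, with column sums $m_\alpha'-s\tau$, and with every row sum equal to $0$ or $\ell$.

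For each $\alpha$, take $Ct$ rows having $1$ in column $\alpha$ and $\ell-1$ in column $\alpha+1$, with indices modulo $v$. Together these contribute $C\ell t$ to every column. The total still to be distributed is a multiple of $\ell$, and we divide it arbitrarily into rows of sum $\ell$. This uses $O(t)$ rows, and we make the other rows zero. Every column now satisfies the hypotheses of Lemma \ref{scalarLemma}.

Choose general points $q_1,\ldots,q_s$ and general local coordinates $x_i,y_i$ at them. Let $Y_\alpha$ be the union of the schemes of types $\varepsilon_{i\alpha}$ defined by these data. By the lemma, $L_\alpha(t)\te\cI_{Z_\alpha\cup Y_\alpha}$ has $H^0=H^1=0$ for $\alpha\geq2$. For $\alpha=1$ at least one of the two groups vanishes.

Trivialize $P$ and $L(t)$ near $q_i$. The filtration of $\cF$ gives a complete flag in the fiber $V$ at $q_i$, and we choose a basis $e_{i\alpha}$ adapted to it. Put
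$$K_i=\bigoplus_\alpha e_{i\alpha}\te y_i^{\varepsilon_{i\alpha}}R_{d-\varepsilon_{i\alpha}}.$$
The submodule $K_i+V\te\fm_{q_i}^{d+1}$ is unchanged if we replace the $e_{i\alpha}$ by any local frame with the same values at $q_i$. We can take this frame adapted to the filtration. The subsheaf of $\cF(t)$ defined by these submodules therefore has a filtration with quotients $L_\alpha(t)\te\cI_{Z_\alpha\cup Y_\alpha}$. It follows that
\begin{equation}\label{jetMap}
H^0(\cF(t))\to J\Big/\bigoplus_iK_i,\qquad J=\bigoplus_i\cF(t)/\fm_{q_i}^{d+1}\cF(t),
\end{equation}
has maximal rank. Call this rank $\rho$.

Let $\kappa_i\in\bigwedge J$ be the Pl\"ucker vector of $K_i$. The map (\ref{jetMap}) has rank $\rho$ precisely when
$$\zeta\wedge\kappa_1\wedge\cdots\wedge\kappa_s\neq0$$
for some $\zeta$ in the image of $\bigwedge^\rho H^0(\cF(t))$. This expression is linear in each $\kappa_i$. By Proposition \ref{collisionProp}, we can replace the $K_i$ by collisions of the same codimensions while keeping it nonzero. The target of (\ref{jetMap}) is then a flat limit of quotients defined by configurations. It has length $n\ell$, so these configurations have $n$ points. The theorem follows by semicontinuity.
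\end{proof}

\section{Smoothing filtered points}\label{smoothSec}

Let $e\in\fg'$ be the image under $d\theta$ of the nilpotent matrix sending the first basis vector of $\C^2$ to the second. From now on, every representation $W$ of $G$ carries the filtration
$$F_i=\ker e^{i+1}.$$
For $W=\Sym^k\C^2$ the corresponding submodule is $\bigoplus_{i=0}^k\fm_p^i$, of colength $\binom{k+2}3$. So in general it has colength $\ell_W$. For $V$ and $V^*$, the subspace $F_0$ is nonzero and proper.

Let $\Gamma$ consist of distinct points $p_1,\ldots,p_n$ and trivializations of $P_0$ near them. It defines subsheaves $P_0(W)_\Gamma$ for all $W$ at once. The next result smooths them simultaneously. It is an algebraic form of the gluing construction of Taubes \cite{Tau}; for the smoothing of torsion-free sheaves, compare Artamkin \cite{Art}.

\begin{proposition}\label{smoothProp}
Suppose $H^2(P_0(\fg'))=0$. There is a $G$-bundle $P$ on $X_{\C((z))}$ with $P/G'$ pulled back from $P_0/G'$ and with the following property. For every $W$, there is a coherent sheaf $\cE_W$ on $X_{\C[[z]]}$, flat over $\C[[z]]$, with generic fiber $P(W)$ and special fiber $P_0(W)_\Gamma$.
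\end{proposition}

\begin{proof}
We start with a local model. On $\C^3$, define $\cG$ by
$$0\to\OO\xrightarrow{(x,y,z)}\OO^3\to\cG\to0.$$
Away from the origin this is an $SL_2$-bundle, which we extend to a $G$-bundle using $\theta$. The restriction of $\cG$ to $z=0$ is $\fm\oplus\OO$, and this trivializes the model over the punctured plane.

There is a resolution
$$0\to\Sym^{k-1}\OO^3\to\Sym^k\OO^3\to\Sym^k\cG\to0,$$
which remains exact on $z=0$. Thus $\Sym^k\cG$ is flat over the $z$-line. It has depth at least $2$ at the origin, so it is the direct image of its restriction to $\C^3\setminus\{0\}$. Its fiber over $z=0$ is $\bigoplus_{i=0}^k\Sym^i\fm=\bigoplus_{i=0}^k\fm^i$. For any $W$, let $\cG_W$ be the direct image on $\C^3$ of the bundle associated to the model. Decomposing $W$ under $SL_2$, we see that $\cG_W$ is coherent and flat, with special fiber $\sum F_i\te\fm^i$.

Cover $X$ by finitely many coordinate balls on which $P_0$ is trivial. We arrange that each $p_i$ lies in only one ball, is its center, and has the given trivialization there. Over these balls, with their centers removed, we use the local model. Over the others we use the trivial bundle. The transition functions of $P_0$ glue these pieces modulo $z$.

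Suppose the gluing has been extended modulo $z^j$, without changing the induced $G/G'$-bundle. The overlaps are Stein and miss the $p_i$, so the gluing maps lift modulo $z^{j+1}$ with the same property. The failure of the lifts to satisfy the cocycle condition is a \v Cech $2$-cocycle with values in $P_0(\fg')$. By hypothesis it is a coboundary, so the lifts can be corrected.

Using $\cG_W$ near the $p_i$, we obtain compatible flat coherent sheaves on the schemes $X_{\C[z]/(z^j)}$. By GAGA and Grothendieck's existence theorem, they come from a flat sheaf $\cE_W$ on $X_{\C[[z]]}$. This sheaf is functorial in $W$. The natural product maps also algebraize, giving associative and symmetric maps $\cE_W\te\cE_{W'}\to\cE_{W\te W'}$. Away from the closed points $(p_i,0)$, the sheaves are locally free and the product maps are isomorphisms, as can be checked on completed local rings. On the generic fiber we therefore have an exact tensor functor from representations of $G$ to vector bundles. Such a functor is given by a $G$-bundle \cite{Nori}.
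\end{proof}

\begin{proof}[Proof of Theorem \ref{principalThm}]
Put $\cF=P_0(V)\te L$ and $\cF'=P_0(V^*)\te K_X\te L^{-1}$. Choose $t_0>0$ such that, for $t\geq t_0$, both $\cF(t)$ and $\cF'(t)$ satisfy Theorem \ref{interpThm} and have no higher cohomology. Choose $t_1\geq t_0$ such that $H^{t_1-t}$ has a nonzero section for all $t\leq t_0$. Suppose
$$n\ell_V\geq\max\{h^0(\cF(t_1)),h^0(\cF'(t_1))\},$$
and let $\Gamma$ be very general. For every $t\geq t_0$, each of $\cF_\Gamma(t)$ and $\cF'_\Gamma(t)$ has $H^2=0$, and has either $H^0=0$ or $H^1=0$. Neither has a nonzero section for $t=t_1$, and hence neither has one for $t\leq t_0$.

Let $P$ be given by Proposition \ref{smoothProp}, and put $\cE=P(V)\te L$. For $t\geq t_0$, semicontinuity shows that $\cE(t)$ has at most one nonzero cohomology group. For $t\leq-t_0$, the same argument applies to its Serre dual, which specializes to $\cF'_\Gamma(-t)$. For $|t|\leq t_0$, neither $\cE(t)$ nor its Serre dual has a nonzero section, so only $H^1$ remains. Thus $\cE$ has natural cohomology.

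Finally, spread $P$ and the isomorphism in (1) out over a complex variety. By Serre vanishing and duality in this family, natural cohomology is a condition on only finitely many twists, so it is open. A general closed fiber then satisfies (1) and (3). It satisfies (2) because $\chi(P(W))=\chi(P_0(W))-n\ell_W$.
\end{proof}

To pass to the general stable bundle, we recall the following theorem; see also \cite[Chapter 9]{HL}.

\begin{theorem}[Gieseker--Li \cite{GL}, O'Grady \cite{OG}]\label{moduliThm}
For sufficiently large $c_2$, the space $M(r,I,c_2)$ is nonempty and irreducible, and its general member $E$ satisfies $H^2(\End_0E)=0$, where $\End_0E$ is the bundle of traceless endomorphisms.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Fix one bundle $E_0$ as in Theorem \ref{moduliThm}. Apply the preceding proof to its frame bundle, with $G=GL_r$ and $V=S^\lambda\C^r$. For every large $n$ we obtain a bundle $E$ with determinant $I$ and $c_2(E)=c_2(E_0)+n$, such that $S^\lambda E\te L$ has natural cohomology.

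The sheaf $(E_0)_\Gamma$ has finite colength in $E_0$, so it is slope stable. Stability is open in flat families, so we may take $E$ to be stable too. The locus in $M(r,I,c_2(E_0)+n)$ where the conclusion holds is thus nonempty and open. It is dense by Theorem \ref{moduliThm}.
\end{proof}

\section{Remaining questions}\label{questionSec}

For fixed $X,H,r,I,L$ and $\lambda$, Theorem \ref{mainThm} answers Question \ref{mainQ} for all but finitely many values of $c_2$. Example \ref{smallEx} shows that exceptional values occur. We have not classified them, and our proof gives no explicit bound on them. The bound we obtain also depends on $\lambda$, and we do not know whether it has to.

\begin{question}
Fix $r$ and $c_1$, and let $E$ be a very general stable bundle on $\P^2$ with sufficiently large $c_2$. Does $S^\lambda E$ have natural cohomology for all $\lambda$ simultaneously?
\end{question}

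The tangent bundle of $\P^2$ has this property, by Bott's theorem. For $r=2$ and $c_1=0$, one can take $P_0$ to be trivial in Proposition \ref{smoothProp}. A filtered point for $\Sym^k\C^2$ is then a point of multiplicity $k$ on a divisor of bidegree $(t,k)$ in $\P^2\times\P^1$. Answering the question by this degeneration would require maximal rank for a fixed number of general points of unbounded multiplicity, which Theorem \ref{interpThm} does not provide.

\end{document}
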